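\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\LH}{{\mathcal L}({\mathcal H})}
\newcommand{\KH}{{\mathcal K}({\mathcal H})}
\newcommand{\Fock}{{\mathcal F}_\varphi^2}
\newcommand{\Tphi}{{\mathcal T}_\varphi(\LH)}
\newcommand{\Bloch}{{\mathcal B}(\LH)}
\newcommand{\Sch}{{\mathcal S}^p}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Big Hankel operators without kernel asymptotics]
{Big Hankel operators on vector-valued Fock spaces without kernel asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bommier-Hato and
Constantin on the boundedness of big Hankel operators on vector-valued Fock
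spaces with radial weights in $\C^d$. Their criteria for compactness and
Schatten class membership follow from the same inequalities.
\end{abstract}

\maketitle

\section{Introduction}

On many Hilbert spaces of analytic functions, a big Hankel operator with
anti-analytic symbol is bounded exactly when the conjugate of the symbol is a
Bloch function. Seip and Youssfi \cite{SY} proved this for a wide family of
scalar Fock spaces with radial weights, and Bommier-Hato and Constantin
\cite{BC} extended it to operator-valued symbols. Both papers depend on a
delicate asymptotic analysis of the reproducing kernel. Our aim is to show
that this analysis can be replaced by two crude bounds for an integral in one
real variable.

The setting is as follows. Let $\Psi:[0,\infty)\to[0,\infty)$ be of class
$C^3$, put $\Phi(x):=x\Psi'(x)$, and suppose that
\begin{gather}
\Psi'>0,\qquad \Psi''\ge0,\qquad \Psi'''\ge 0,\label{psi}\\
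\Phi''(x)=O\big(x^{-1/2}\,\Phi'(x)^{3/2}\big),\qquad x\to\infty.\label{smooth}
\end{gather}
By \eqref{psi}, $\Phi'$ is nondecreasing and $\Phi'(0)>0$. Hence
\eqref{smooth} follows from the hypothesis of \cite{BC}, where the exponent
$3/2$ is replaced by $1+\eta$ with $\eta<1/2$. The similar condition imposed
there on $\Psi$ when $d>1$ will not be needed.

Let $\varphi(z):=\Psi(|z|^2)$ and $d\mu_\varphi:=e^{-\varphi}\,dm_d$, where
$m_d$ is Lebesgue measure on $\C^d$. For a separable Hilbert space $\cH$, we
write $L^2_\varphi(\cH)$ for $L^2(\mu_\varphi;\cH)$, with norm
$\|\cdot\|_\varphi$. The Fock space $\Fock(\cH)$ is its closed subspace of
entire functions, and $P_\varphi$ is the orthogonal projection onto
$\Fock(\cH)$. Let $K(w,z)=K_z(w)$ be the reproducing kernel of $\Fock(\C)$ and
let $k_z:=K_z/\|K_z\|_\varphi$.

A holomorphic function $T:\C^d\to\LH$, with values in the bounded operators on
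$\cH$, belongs to $\Tphi$ if $\|T(\cdot)\|\,K_z\in L^2_\varphi(\C)$ for every
$z$. For such $T$ and for $f\in\Fock(\cH)$, the \emph{big Hankel operator} is
given by
\begin{equation}\label{hankel}
H_{T^*}f(z):=\int_{\C^d}[T(z)^*-T(w)^*]f(w)\,K(z,w)\,d\mu_\varphi(w).
\end{equation}
Thus $H_{T^*}f=(I-P_\varphi)(T^*f)$ whenever $T^*f\in L^2_\varphi(\cH)$. The
\emph{mean oscillation} is
$$
MO^2T^*(z):=\widetilde{TT^*}(z)-\tilde T(z)\tilde T(z)^*,
\qquad\text{where}\quad \tilde S(z):=\int_{\C^d}S\,|k_z|^2\,d\mu_\varphi .
$$
As in \cite{BC}, it is defined only for $T\in\Tphi$, so this membership is part
of any condition on $MO^2T^*$.

Write $D_j=\partial/\partial z_j$ and $\bar D_j=\partial/\partial\bar z_j$.
The \emph{Bergman matrix} is $B(z):=[\bar D_jD_k\log K(z,z)]_{jk}$, and we set
$$
Q_T(z):=\sum_{1\le j,k\le d}\big(B(z)^{-1}\big)_{jk}\,D_jT(z)\big(D_kT(z)\big)^* .
$$
The \emph{operator-valued Bloch space} $\Bloch$ consists of the holomorphic
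$T$ for which $Q_T$ is bounded. The Bloch norm and the BMO norm of $T$ are
obtained by adding $\|T(0)\|$ to $\sup_z\|Q_T(z)\|^{1/2}$ and to
$\sup_z\|MO^2T^*(z)\|^{1/2}$, respectively. We write $X\lesssim Y$ for an
inequality that holds up to a constant factor, and $X\asymp Y$ if
$X\lesssim Y\lesssim X$.

Our main purpose is to prove the following result, which is Theorem 1.1 of
\cite{BC}.

\begin{theorem}\label{boundedness}
For holomorphic $T:\C^d\to\LH$, these conditions are equivalent:
\begin{enumerate}
\item[$(a)$] $T\in\Tphi$ and $H_{T^*}:\Fock(\cH)\to L^2_\varphi(\cH)$ is bounded;
\item[$(b)$] $T\in\Bloch$;
\item[$(c)$] $\sup_{z}\|MO^2T^*(z)\|<\infty$.
\end{enumerate}
When they hold, we have, with $\kappa$ depending only on $\Psi$ and $d$,
\begin{equation}\label{chain}
\sup_z\|Q_T(z)\|\le\sup_z\|MO^2T^*(z)\|\le\|H_{T^*}\|^2
\le\kappa\,\sup_z\|Q_T(z)\|.
\end{equation}
In particular,
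$\|T\|_{\Bloch}\asymp\|H_{T^*}\|+\|T(0)\|\asymp\|T\|_{BMO(\LH)}$.
\end{theorem}

The proof in \cite{BC} imports from \cite{SY} pointwise estimates for $K(z,w)$,
the asymptotics of $B(z)$, and a description of the Bergman balls. Behind these
lie Laplace asymptotics for the moments of the weight, bounds for three of
their derivatives, and Poisson summation, in a refinement of the method of
Holland and Rochberg \cite{HR}. We use none of this. The first two inequalities
in \eqref{chain} require only the reproducing property. The third follows from
H\"ormander's inequality once we know the \emph{one-sided} bound
$B\le\kappa A$, where $A$ is the complex Hessian of $\varphi$. That bound
amounts to an upper estimate for a variance, and we obtain it by evaluating all
the moments of the weight at a single scale (Lemma \ref{metric}). We also
include a proof of H\"ormander's inequality, so that the only result used
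beyond basic analysis is interior regularity for the Laplacian.

The inequalities behind \eqref{chain} also give the compactness criterion of
\cite{BC} (Theorem \ref{compactness} below) and its criterion for the Schatten
classes $\Sch$. To state the latter, put
$d\lambda_\varphi(z):=K(z,z)\,d\mu_\varphi(z)$ and
$\mathbf L^p:=L^p(\C^d,\Sch(\cH),d\lambda_\varphi)$.

\begin{theorem}\label{Schatten}
For holomorphic $T:\C^d\to\LH$ and $2\le p<\infty$, these conditions are
equivalent:
\begin{enumerate}
\item[$(a)$] $T\in\Tphi$ and $H_{T^*}\in\Sch$;
\item[$(b)$] $Q_T^{1/2}\in\mathbf L^p$;
\item[$(c)$] $(MO^2T^*)^{1/2}\in\mathbf L^p$.
\end{enumerate}
When they hold,
$\|Q_T^{1/2}\|_{\mathbf L^p}\le\|(MO^2T^*)^{1/2}\|_{\mathbf L^p}
\le\|H_{T^*}\|_{\Sch}\le\sqrt\kappa\,\|Q_T^{1/2}\|_{\mathbf L^p}$.
\end{theorem}

Several ingredients come from earlier work. H\"ormander's inequality \cite{H}
was applied to these operators in \cite[Section 9]{SY} and, coordinate by
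coordinate, in \cite{BC}. The proof we give of it is the known Bochner
argument; see \cite{CE}, and \cite{BCE} for the real case. The second moment in
Lemma \ref{metric} is the one whose asymptotics are found in
\cite[Lemma 4.2]{SY}, and we integrate \eqref{smooth} as in
\cite[Lemma 3.2]{SY}. Reading a power series as a probability distribution is a
classical device \cite{R}. The implications $(a)\Rightarrow(c)$ follow the
standard arguments, also used in \cite{BC}. For $(c)\Rightarrow(b)$ we use
Bergman's extremal description of his metric; the scalar inequality appears
with a larger constant in \cite[Lemma 2.1]{SY}, after \cite{BBCZ}. Our
contribution consists of the proofs in Section 2 and the observation that
nothing more about the kernel is needed. Later results on general scalar
symbols, for the weights of \cite{BC} in \cite{ZWH} and for another class of
weights in \cite{LWZ}, again go through pointwise kernel estimates.

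Section 2 contains two lemmas on the Bergman matrix and the Bloch space. The
proof of Theorem \ref{boundedness} is completed in Section 3. Sections 4 and 5
draw the consequences for compactness and for Schatten classes.

\section{The Bergman matrix and the operator-valued Bloch space}

Since the weight is radial, the monomials form an orthogonal basis of
$\Fock(\C)$. Polar coordinates give
$$
\|z^\nu\|_\varphi^2=\frac{\pi^d\,\nu!\,\gamma_{|\nu|+d}}{(|\nu|+d-1)!},
\qquad \gamma_n:=\int_0^\infty x^{n-1}e^{-\Psi(x)}\,dx .
$$
Hence $K(z,w)=F(\langle z,w\rangle)$, where $F$ is the entire function
$$
F(r)=\sum_{n\ge d}c_nr^{n-d},\qquad c_n=\frac{b_n}{\gamma_n},\qquad
b_n=\frac{(n-1)!}{\pi^d\,(n-d)!}\asymp n^{d-1}.
$$
Put $M(r):=rF'(r)/F(r)$ and $A(z):=[\bar D_jD_k\varphi(z)]_{jk}$. For
$r=|z|^2>0$, differentiation shows that $B(z)$ acts as multiplication by
$M'(r)$ on $\C z$ and by $M(r)/r$ on $z^\perp$. The same is true of $A(z)$,
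with $\Phi$ in place of $M$. Moreover, $rM'(r)$ is the variance of the
probability distribution that gives mass $c_nr^{n-d}/F(r)$ to the integer
$n\ge d$. In particular, $B(z)$ is positive definite.

\begin{lemma}\label{metric}
We have $\kappa:=\sup_{r\ge0}M'(r)/\Phi'(r)<\infty$, and $B(z)\le\kappa A(z)$
for all $z\in\C^d$.
\end{lemma}

\begin{proof}
Integrating $M'\le\kappa\Phi'$ gives $M\le\kappa\Phi$, so the second assertion
follows from the first. By continuity, it suffices to bound $M'(r)/\Phi'(r)$
for large $r$. Set
$$
m:=\Phi(r),\qquad \sigma:=\sqrt{r\Phi'(r)},\qquad y_n:=\frac{n-m}{\sigma}.
$$
We may assume that $\sigma\ge d$. All constants below are independent of $r$.
The substitution $x=re^{t/\sigma}$ gives
$\gamma_n=\sigma^{-1}r^ne^{-\Psi(r)}J(y_n)$, where
$$
J(y):=\int_\R e^{yt-G(t)}\,dt,\qquad
G(t):=\Psi(re^{t/\sigma})-\Psi(r)-\frac{mt}{\sigma}.
$$
The masses of our distribution are therefore proportional to $b_n/J(y_n)$. Its
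variance is at most its second moment about $m$, so
\begin{equation}\label{variance}
\frac{M'(r)}{\Phi'(r)}=\frac{rM'(r)}{\sigma^2}
\le\frac{\sum_{n\ge d}y_n^2\,b_n/J(y_n)}{\sum_{n\ge d}b_n/J(y_n)}.
\end{equation}

We have $G(0)=G'(0)=0$, and $G''(t)=\sigma^{-2}x\Phi'(x)$ is positive and
increasing, with $G''(0)=1$. Thus $G\ge0$ on $\R$ and $G(t)\ge t^2/2$ for
$t\ge0$, whence
\begin{equation}\label{upper}
J(y)\le\int_{-\infty}^0e^t\,dt+\int_0^\infty e^{2t-t^2/2}\,dt\lesssim1,
\qquad 1\le y\le2.
\end{equation}
For $t\ge0$ we have $x\Phi'(x)\ge1$, so \eqref{smooth} yields
$$
G'''(t)=\sigma^{-3}\big(x\Phi'(x)+x^2\Phi''(x)\big)\lesssim G''(t)^{3/2}.
$$
In other words, $(G'')^{-1/2}$ has a uniformly bounded derivative on
$[0,\infty)$. Hence there is $\varepsilon\in(0,1/2]$, independent of $r$, with
$G''\le4$ on $(-\infty,2\varepsilon]$, and so $G\le2$ on
$[-2\varepsilon,2\varepsilon]$. Integrating only over those $t$ with
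$\varepsilon\le|t|\le2\varepsilon$ and $yt\ge0$, we get
\begin{equation}\label{lower}
J(y)\ge\varepsilon\, e^{\varepsilon|y|-2},\qquad y\in\R.
\end{equation}

At least $\sigma/2$ integers $n$ satisfy $1\le y_n\le 2$, and for these
$n\ge m+\sigma\ge d$. By \eqref{upper}, the denominator in \eqref{variance} is
$\gtrsim\sigma(m+\sigma)^{d-1}$. In the numerator we use \eqref{lower} and
$n\le(m+\sigma)(1+|y_n|)$. This gives
$$
\frac{M'(r)}{\Phi'(r)}\lesssim
\frac1\sigma\sum_{n\ge d}(1+|y_n|)^{d+1}e^{-\varepsilon|y_n|}\lesssim1,
$$
because an interval of length one contains at most $2\sigma$ of the points
$y_n$.
\end{proof}

We shall read the definition of $Q_T$ in two ways. First, $Q_T=C_TC_T^*$ for
the row operator
$$
C_T(z):=\big(D_1T(z),\dots,D_dT(z)\big)B(z)^{-1/2}:\ \C^d\otimes\cH\to\cH .
$$
With $D_\xi:=\sum_j\xi_jD_j$ we have $(D_\xi T)h=C_T(B^{1/2}\xi\otimes h)$, so
\begin{equation}\label{directional}
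\|D_\xi T(z)\|^2\le\|Q_T(z)\|\,\langle B(z)\xi,\xi\rangle,\qquad \xi\in\C^d.
\end{equation}
Second, let $\{e_n\}$ be an orthonormal basis of $\cH$, let $f:\C^d\to\cH$ be
holomorphic, and write $\dbar u:=(\bar D_1u,\dots,\bar D_du)$. The functions
$u_n:=\langle T^*f,e_n\rangle$ satisfy
$\bar D_ku_n=\langle(D_kT)^*f,e_n\rangle$, so Parseval's identity gives,
pointwise on $\C^d$,
\begin{equation}\label{parseval}
\langle Q_Tf,f\rangle=\sum_n\langle B^{-1}\dbar u_n,\dbar u_n\rangle .
\end{equation}

\begin{lemma}\label{integral}
$\Bloch\subset\Tphi$.
\end{lemma}

\begin{proof}
Let $T\in\Bloch$, $|\zeta|=1$ and $s>0$. By \eqref{directional}, Lemma
\ref{metric} and the inequality $\Phi(x)\le x\Phi'(x)$,
$$
\Big\|\frac{d}{ds}T(s\zeta)\Big\|\lesssim\sqrt{\Phi'(s^2)}
\le\frac{d}{ds}\sqrt{\Phi(s^2)} .
$$
Hence $\|T(w)\|^2\lesssim1+\Phi(|w|^2)$. Integration by parts gives
\begin{equation}\label{parts}
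\int_0^\infty\Phi(x)\,x^{n-1}e^{-\Psi(x)}\,dx=n\gamma_n .
\end{equation}
The homogeneous parts of $K_z$ are orthogonal on spheres centred at $0$, so
\[
\int_{\C^d}\Phi(|w|^2)\,|K_z(w)|^2\,d\mu_\varphi(w)
=\sum_{n\ge d}n\,c_n|z|^{2(n-d)}<\infty. \qedhere
\]
\end{proof}

\section{Boundedness of Hankel operators}

We need H\"ormander's inequality only for a function already known to be square
integrable. In this form it has a short proof.

\begin{lemma}\label{hormander}
If $u\in L^2_\varphi(\C)$ is of class $C^1$, then
$$
\|u-P_\varphi u\|_\varphi^2\le
\int_{\C^d}\langle A^{-1}\dbar u,\dbar u\rangle\,d\mu_\varphi .
$$
\end{lemma}

\begin{proof}
The formal adjoint of $\bar D_k$ in $L^2_\varphi(\C)$ is
$\delta_k:=(D_k\varphi)-D_k$, and $\bar D_j\delta_k-\delta_k\bar D_j=A_{jk}$.
Let $L:=\sum_k\delta_k\bar D_k$. For $v\in C_c^\infty(\C^d)$, two integrations
by parts give
$$
\|Lv\|_\varphi^2=\sum_{j,k}\langle\bar D_j\delta_k\bar D_kv,\bar D_jv\rangle_\varphi
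=\int\langle A\dbar v,\dbar v\rangle\,d\mu_\varphi
+\sum_{j,k}\|\bar D_j\bar D_kv\|_\varphi^2 .
$$
By the Cauchy--Schwarz inequality, it follows that
$$
|\langle u-P_\varphi u,Lv\rangle_\varphi|^2
=\Big|\int\langle\dbar u,\dbar v\rangle\,d\mu_\varphi\Big|^2
\le\|Lv\|_\varphi^2\int\langle A^{-1}\dbar u,\dbar u\rangle\,d\mu_\varphi .
$$
It remains to see that $u-P_\varphi u$ lies in the closure of $L(C_c^\infty)$.
For this we show that any $h\in L^2_\varphi(\C)$ orthogonal to $L(C_c^\infty)$
is holomorphic.

The function $g:=he^{-\varphi}$ satisfies
$\Delta g=-4\sum_kD_k(g\bar D_k\varphi)\in W^{-1,2}_{\rm loc}$ as a
distribution. By interior regularity for the Laplacian, $g$, and hence $h$,
belongs to $W^{1,2}_{\rm loc}$. Therefore
$\int\langle\dbar h,\dbar v\rangle\,d\mu_\varphi=0$ for all compactly supported
$v\in W^{1,2}$. Taking $v=\chi^2h$ with $\chi\in C_c^\infty$ real, we get
$\|\chi\,\dbar h\|_\varphi\le2\|h\,\dbar\chi\|_\varphi$. Choose $\chi=1$ on
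$\{|z|\le R\}$ with $|\dbar\chi|\le1/R$, and let $R\to\infty$. Then
$\dbar h=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundedness}]
\ \\
{\bf Implication} ${\bf (b)\Rightarrow(a)}$. By Lemma \ref{integral},
$T\in\Tphi$. Suppose first that $f$ is a finite sum of functions $K_we$ with
$w\in\C^d$ and $e\in\cH$, so that $T^*f\in L^2_\varphi(\cH)$. Apply Lemma
\ref{hormander} to each $u_n=\langle T^*f,e_n\rangle$ and sum over $n$. Since
$A^{-1}\le\kappa B^{-1}$ by Lemma \ref{metric}, identity \eqref{parseval} gives
\begin{equation}\label{above}
\|H_{T^*}f\|_\varphi^2=\sum_n\|u_n-P_\varphi u_n\|_\varphi^2
\le\kappa\int_{\C^d}\langle Q_Tf,f\rangle\,d\mu_\varphi .
\end{equation}
So far we have used only that $T\in\Tphi$. These finite sums are dense in
$\Fock(\cH)$, because $\langle f,K_we\rangle_\varphi=\langle f(w),e\rangle$. If
$f_j\to f$ in $\Fock(\cH)$, then $H_{T^*}f_j\to H_{T^*}f$ pointwise, by the
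Cauchy--Schwarz inequality in \eqref{hankel}. As $Q_T$ is bounded, Fatou's
lemma extends the bound \eqref{above} for $\|H_{T^*}f\|_\varphi^2$ to all
$f\in\Fock(\cH)$. This proves $(a)$ and the third inequality in \eqref{chain}.

{\bf Implication} ${\bf (a)\Rightarrow(c)}$. Let $T\in\Tphi$ and $e,h\in\cH$.
For every $w$, the function $\langle T(\cdot)h,e\rangle K_w$ belongs to
$\Fock(\C)$. Reproducing its value at $z$ gives
$$
\langle K_wh,T^*K_ze\rangle_\varphi=\langle T(z)h,e\rangle K_w(z)
=\langle K_wh,K_zT(z)^*e\rangle_\varphi .
$$
Thus $P_\varphi(T^*k_ze)=k_zT(z)^*e$, and the case $w=z$ shows that
$\tilde T=T$. By Pythagoras' theorem,
\begin{equation}\label{mo}
\begin{aligned}
\langle MO^2T^*(z)e,e\rangle&=\|T^*k_ze\|_\varphi^2-\|T(z)^*e\|^2\\
&=\|H_{T^*}(k_ze)\|_\varphi^2=\|(T-T(z))^*k_ze\|_\varphi^2 .
\end{aligned}
\end{equation}
This proves $(c)$ and the second inequality in \eqref{chain}.

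{\bf Implication} ${\bf (c)\Rightarrow(b)}$. Fix $z,\xi\in\C^d$. The functional
$h\mapsto D_\xi h(z)$ on $\Fock(\C)$ is represented by
$K_z':=\sum_j\bar\xi_j\,\partial K_z/\partial\bar z_j$. By the definition of
$B$, the squared distance from $K_z'$ to $\C K_z$ is
$$
\|K_z'\|_\varphi^2-\frac{|\langle K_z',K_z\rangle_\varphi|^2}{K(z,z)}
=K(z,z)\,\langle B(z)\xi,\xi\rangle .
$$
Let $g$ be an entire function with $gK_z\in\Fock(\C)$. Then $h:=(g-g(z))k_z$ is
orthogonal to $K_z$, and $D_\xi h(z)=K(z,z)^{1/2}D_\xi g(z)$. Hence
$|D_\xi g(z)|^2\le\|h\|_\varphi^2\,\langle B(z)\xi,\xi\rangle$. The choice
$\xi=B(z)^{-1}\dbar\bar g(z)$ turns this into
$$
\langle B(z)^{-1}\dbar\bar g(z),\dbar\bar g(z)\rangle
\le\|(g-g(z))k_z\|_\varphi^2 .
$$
Take $g=\langle T(\cdot)e_n,e\rangle$ and sum over $n$. By \eqref{parseval}
with $f\equiv e$, and by \eqref{mo}, we obtain for every $T\in\Tphi$ the
operator inequality
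\begin{equation}\label{below}
0\le Q_T(z)\le MO^2T^*(z),\qquad z\in\C^d.
\end{equation}
This proves $(b)$ and the first inequality in \eqref{chain}.
\end{proof}

\section{Compactness of Hankel operators}

Let $\KH$ denote the compact operators on $\cH$. The little Bloch space
$\mathcal B_0(\KH)$ consists of the holomorphic $T:\C^d\to\KH$ with
$\|Q_T(z)\|\to0$ as $|z|\to\infty$. We shall use the isometries
$V_z:\cH\to\Fock(\cH)$, $V_ze:=k_ze$, whose adjoints are given by
$V_z^*f=K(z,z)^{-1/2}f(z)$. When $H_{T^*}$ is bounded, \eqref{mo} reads
\begin{equation}\label{compress}
MO^2T^*(z)=(H_{T^*}V_z)^*(H_{T^*}V_z).
\end{equation}

\begin{theorem}\label{compactness}
For holomorphic $T:\C^d\to\LH$, these conditions are equivalent:
\begin{enumerate}
\item[$(a)$] $T\in\Tphi$ and $H_{T^*}$ is compact;
\item[$(b)$] $T-T(0)\in\mathcal B_0(\KH)$;
\item[$(c)$] $T-T(0)$ takes values in $\KH$, and $\|MO^2T^*(z)\|\to0$ as
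$|z|\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Implication} ${\bf (b)\Rightarrow(a)}$. The function $Q_T$ is bounded and
has compact values, so Theorem \ref{boundedness} applies. Let $f_n\to0$ weakly,
with $\|f_n\|_\varphi\le1$. Then $f_n(z)\to0$ weakly in $\cH$, so
$\langle Q_Tf_n,f_n\rangle\to0$ pointwise. Also $\|f_n(z)\|^2\le K(z,z)$. By
\eqref{above} and dominated convergence on $\{|z|\le R\}$,
$$
\limsup_n\|H_{T^*}f_n\|_\varphi^2\le\kappa\sup_{|z|>R}\|Q_T(z)\|,
$$
and the right-hand side tends to $0$ as $R\to\infty$.

{\bf Implication} ${\bf (a)\Rightarrow(c)}$. By \eqref{below} and
\eqref{compress}, $Q_T(z)=C_T(z)C_T(z)^*$ is compact. Hence so are $C_T(z)$,
each $D_jT(z)$ and, by integration, $T(z)-T(0)$. Since $F(r)$ grows faster than
any power of $r$, we have $V_z^*f\to0$ as $|z|\to\infty$ for polynomials $f$,
and by density for all $f\in\Fock(\cH)$. As $(H_{T^*})^*$ is compact,
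$\|MO^2T^*(z)\|=\|V_z^*(H_{T^*})^*\|^2\to0$.

{\bf Implication} ${\bf (c)\Rightarrow(b)}$. Apply \eqref{below}.
\end{proof}

\section{Schatten classes}

The two trace estimates in this section are vector-valued forms of Berezin's
inequalities \cite{Be}. The second replaces the interpolation argument of
\cite{BC}. We put $q:=p/2\ge1$.

\begin{proof}[Proof of Theorem \ref{Schatten}]
A norm-continuous function with values in $\Sch(\cH)$ is measurable as an
$\Sch(\cH)$-valued function, being the pointwise limit of its compressions to
finite-dimensional subspaces. This settles measurability, since $Q_T^{1/2}$ is
norm-continuous, and so is $(MO^2T^*)^{1/2}$ when \eqref{compress} holds.

{\bf Implication} ${\bf (a)\Rightarrow(c)}$. Write
$S:=(H_{T^*})^*H_{T^*}=\sum_ns_n\langle\cdot,f_n\rangle_\varphi f_n$, with
$\{f_n\}$ orthonormal. Jensen's inequality, applied in an eigenbasis of
$V_z^*SV_z=MO^2T^*(z)$, gives
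$$
\tr\big(MO^2T^*(z)\big)^q\le\tr(V_z^*S^qV_z)
=\frac1{K(z,z)}\sum_ns_n^q\,\|f_n(z)\|^2 .
$$
The integral of the right-hand side against $d\lambda_\varphi$ is
$\sum_ns_n^q=\|H_{T^*}\|_{\Sch}^p$.

{\bf Implication} ${\bf (c)\Rightarrow(b)}$. By \eqref{below} and the min-max
principle, $\tr Q_T^q\le\tr(MO^2T^*)^q$ pointwise.

{\bf Implication} ${\bf (b)\Rightarrow(a)}$. Set
$E(T):=\|Q_T^{1/2}\|_{\mathbf L^p}$. For any orthonormal system $\{f_n\}$ in
$\Fock(\cH)$,
\begin{equation}\label{berezin}
\sum_n\Big(\int\langle Q_Tf_n,f_n\rangle\,d\mu_\varphi\Big)^q
\le\sum_n\int\langle Q_T^qf_n,f_n\rangle\,d\mu_\varphi\le E(T)^p .
\end{equation}
The first step is Jensen's inequality. For the second, diagonalize $Q_T(z)$ and
use Bessel's inequality $\sum_n|\langle f_n(z),e\rangle|^2\le K(z,z)\|e\|^2$.

We next show that $T\in\Bloch$. If $T\in\Tphi$, then \eqref{below}, \eqref{mo},
\eqref{above} and \eqref{berezin}, applied to a single unit vector $k_ze$, give
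\begin{equation}\label{apriori}
\|Q_T(z)\|\le\kappa\,E(T)^2,\qquad z\in\C^d.
\end{equation}
Every polynomial lies in $\Tphi$. Indeed, \eqref{parts} and
$\Phi(x)\ge\Psi'(0)x$ give $\gamma_{n+1}\lesssim n\gamma_n$, so for each
integer $j\ge0$,
$$
\int|w|^{2j}|K_z(w)|^2\,d\mu_\varphi(w)
=\sum_{n\ge d}\frac{\gamma_{n+j}}{\gamma_n}\,c_n|z|^{2(n-d)}<\infty .
$$
For general $T$, let $T_N$ be the polynomial obtained by averaging
$T(e^{i\theta}z)$ against the $N$th Fej\'er kernel in $\theta$. The quantity
$E(T)$ is unchanged by these rotations, and it is the
$L^p(d\lambda_\varphi;\Sch)$-norm of $C_T$, which depends linearly on $T$.
Minkowski's inequality therefore gives $E(T_N)\le E(T)$. Since $T_N\to T$
locally uniformly, \eqref{apriori} passes from $T_N$ to $T$.

Thus $T\in\Bloch$, so $H_{T^*}$ is bounded and the bound \eqref{above} holds on
all of $\Fock(\cH)$. By \eqref{berezin},
$$
\sum_n\|H_{T^*}f_n\|_\varphi^p\le\kappa^qE(T)^p
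$$
for every orthonormal system $\{f_n\}$. In particular, $H_{T^*}$ maps
orthonormal sequences to null sequences, so it is compact. Taking for $\{f_n\}$
the eigenvectors of $(H_{T^*})^*H_{T^*}$, we conclude that
$\|H_{T^*}\|_{\Sch}\le\sqrt\kappa\,E(T)$.
\end{proof}

\end{document}
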